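\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[dHYM metrics without tangent cones]{Deformed Hermitian Yang--Mills metrics without tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Yamamoto proved a scale invariant monotonicity formula for the line bundle mean curvature flow when the K\"ahler metric is semi-flat and the Hermitian metric is graphical. We show that in complex dimension at least eight no such formula exists once either assumption is dropped, even by an arbitrarily small constant perturbation. The reason is that there are deformed Hermitian Yang--Mills metrics with bounded curvature which are logarithmic spirals. Their blow-ups form a circle, and none of them is a cone. They bifurcate from an $SU(3)$-invariant special Lagrangian cone, which we construct without computer assistance.
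\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Singularities of minimal submanifolds, Yang--Mills connections and mean curvature flows are studied through monotonicity formulas, which force blow-ups to be cones or self-shrinkers. Han and Yamamoto \cite{HY} began such a theory for the line bundle mean curvature flow of Jacob and Yau \cite{JY}, under two assumptions which come from mirror symmetry. One would like to have it on every K\"ahler manifold. We prove that this is impossible, already for stationary flows with bounded curvature on flat space.

\subsection{Basic notions}
Let $X=\C^n$, with coordinates $z=x+iy$ and a K\"ahler metric given by a constant Hermitian matrix $g$. A Hermitian metric $h=e^{-\phi}$ on the trivial line bundle has curvature $F_{\bar kj}=\partial_j\partial_{\bar k}\phi$. Its angle is $\theta=\sum\arctan\lambda_j$, where the $\lambda_j$ are the eigenvalues of $g^{-1}F$. The \emph{line bundle mean curvature flow} is $\partial_t\phi=\theta-\hat\theta$, and its stationary points are the \emph{deformed Hermitian Yang--Mills} (dHYM) metrics. We take $\hat\theta=0$.

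The dHYM equation is invariant under $\phi\mapsto\lambda^{-2}\phi(\lambda\,\cdot)$. A locally uniform limit of these functions along a sequence $\lambda\to0$ is a \emph{blow-up} at the origin. A metric is a \emph{cone} if $F_{\bar kj}(\lambda z)=F_{\bar kj}(z)$ for all $\lambda>0$.

\subsection{Key assumptions}
In the terminology of \cite{HY}, $g$ is \emph{semi-flat} if it is real, and $h$ is \emph{graphical} if $\phi$ does not depend on $y$. We relax these conditions one at a time. Given a real skew-symmetric matrix $B$, consider the two settings
\begin{itemize}
\item[(a)] $g=I+iB$ and $\phi=4u(x)$;
\item[(b)] $g=I$ and $\phi=4u(x)+i\sum B_{kj}\bar z^kz^j$.
\end{itemize}
In (a) the Hermitian metric is graphical, and everything descends to the flat torus fibration $\R^n\times T^n$. In (b) the K\"ahler metric is semi-flat. For $B=0$ the dHYM equation is the special Lagrangian equation for $u$.

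\subsection{The main theorem}
\begin{theorem}\label{main}
Let $n\ge8$ and $Z=\{x^1=\dots=x^8=0\}$. There is a constant $\Lambda$ with the following property. For every $\varepsilon>0$, in each of the settings {\rm(a)} and {\rm(b)}, there are commuting real skew-symmetric matrices $B,J$ with $|B|<\varepsilon$, and a function $u\in C^{1,1}_{\rm loc}(\R^n)$ of $x^1,\dots,x^8$, such that:
\begin{itemize}
\item[(i)] $|D^2u|\le\Lambda$, and off $Z$ the metric $h$ is real analytic and satisfies $\theta=0$;
\item[(ii)] $\{e^{tJ}\}$ is a circle group and $u(e^te^{tJ}x)=e^{2t}u(x)$ for all $t\in\R$;
\item[(iii)] $u$ is not homogeneous of degree two.
\end{itemize}
Hence the blow-ups of $h$ at the origin form a circle, given by the functions $u\circ e^{tJ}$, and none of them is a cone.
\end{theorem}

Since $F$ is bounded, the dHYM equation holds across $Z$ in the sense of currents. By the calibration argument of \cite{JY}, $h$ minimizes the Jacob--Yau volume under compactly supported perturbations.

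The metric $h$ is reproduced by one nontrivial dilation. So any scale invariant quantity attached to it is periodic in the logarithm of the scale, and is constant if it is monotone. This rules out monotonicity formulas for smooth flows, in the following sense.

\begin{definition}\label{defmono}
Fix $B$ and one of the two settings, and consider the flow $4\partial_tu=\theta$ on open subsets of $\R^n\times(-\infty,0)$. A \emph{monotonicity formula} is a density $e[u]$ and a vector field $Q[u]$, both smooth functions of $(x,t,u,Du,D^2u,D^3u)$, with these properties.
\begin{itemize}
\item[(M1)] If $u_\lambda=\lambda^{-2}u(\lambda x,\lambda^2t)$, then $e[u_\lambda](x,t)=\lambda^ne[u](\lambda x,\lambda^2t)$.
\item[(M2)] If $|D^ju|\le M(1+|x|)^{2-j}$ for $j\le2$ and $M^{-1}\le-t\le M$, then
\[|e|+|Q|\le C(M)(1+|D^3u|)^6(1+|x|)^{-n-1}.\]
\item[(M3)] Every smooth solution satisfies $\partial_te+\dv Q\le0$, with equality only where the self-shrinker equation $2t\,\partial_tDu+D^2u\,x=Du$ holds.
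\end{itemize}
\end{definition}

For $B=0$, the Gaussian density of \cite[\S5]{HY} gives such a formula, by the pointwise form of Huisken's identity \cite{Hu}.

\begin{corollary}\label{nomono}
For the matrices $B$ of Theorem \ref{main}, the line bundle mean curvature flow has no monotonicity formula.
\end{corollary}

We do not claim that the dimension eight is optimal. We also do not prove that these spirals arise as singularities of flows with smooth initial data.

\subsection{The strategy of the proof}
The proof has three ingredients.
\begin{itemize}
\item[(i)] We construct an $SU(3)$-invariant special Lagrangian cone in $\C^8$ which is a Lipschitz graph. The construction confines its profile curve to an explicit region, and this yields all the signs needed later.
\item[(ii)] We show that its Jacobi fields of degree two come from $SU(8)$, apart possibly from an invariant one. So the only real obstruction to turning on $B$ is a torque, quadratic in $B$, which tends to rotate the cone.
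\item[(iii)] We compute this torque on a slightly tilted cone. A suitable $B$ cancels the component that changes the tilt. The remaining component is a nonzero multiple of the integral of a positive function. It is balanced by letting the cone rotate at constant speed in $\log|x|$.
\end{itemize}

\subsection{Organization of this paper}
Section \ref{back} reviews earlier work. Section \ref{lag} writes the equation in Lagrangian terms. Sections \ref{cone}, \ref{jacobi} and \ref{torque} provide the three ingredients. Section \ref{proof} proves Theorem \ref{main} and Corollary \ref{nomono}.

\section{Background}\label{back}
\subsection{Monotonicity formulas}
The dHYM equation is mirror to the special Lagrangian equation \cite{HL,LYZ}, and its large radius limit is the Hermitian Yang--Mills equation. Both of these have tangent cones, by the monotonicity of area ratios and by Price's formula \cite{Pr,Ti}. Han and Yamamoto \cite{HY} obtained mirror versions of Huisken's formula \cite{Hu} and of White's regularity theorem \cite{W2} in the semi-flat graphical case. The flow does develop singularities \cite{CJ}.

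Kawai \cite{Ka} proved monotonicity formulas for critical points of the mirror volume, a class which includes dHYM connections. They are not scale invariant, and he notes the difficulty of reaching the exponent $\dim_\R X$. In our examples the volume ratio with this exponent is constant, although the solution is not a cone.

Tangent maps of harmonic maps can be non-unique \cite{W1}, but each is homogeneous. The lack of a monotonicity formula is a familiar difficulty for anisotropic minimal surfaces, where examples are made by adapting the integrand to the solution; see \cite{MY}. Here the equation is fixed.

\subsection{Singular solutions with bounded curvature}
For supercritical phase a curvature bound gives smoothness \cite{CJY}. Nadirashvili, Tkachev and Vl\u adu\c t \cite{NTV} used Cartan's cubic to construct a non-classical solution of a uniformly elliptic equation in $\R^5$. Bhattacharya, Orriols and Skorobogatova \cite{BOS} found a homogeneous $C^{1,1}$ solution of the special Lagrangian equation in $\R^5$ which is not $C^2$. Their proof is a computer-assisted shooting argument along Cartan's foliation, followed by odd reflection.

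The cone of Section \ref{cone} is the eight-dimensional analogue of theirs, and we take the ansatz and the reflection from them. The shooting is done differently, by Wa\.zewski's exit set method. Section \ref{jacobi} is a version of rigidity in the sense of Joyce \cite{Jo}.

\section{The Lagrangian form of the equation}\label{lag}
It suffices to treat $n=8$, since $u$, $B$ and $J$ extend trivially to more variables. From now on $z=x+i\xi$ is a point of the mirror $\C^8$, which contains the graph $\xi=Du(x)$. A dot denotes the complex bilinear inner product.

For a Lagrangian plane with orthonormal basis $(e_a)$, put $U=\sum e_a\otimes e_a$. This is a symmetric unitary matrix. If the plane is the graph of a symmetric matrix $M$, then $2(I+iM)^{-1}=I+\bar U$, and its Lagrangian angle is $\Theta_0=\arg\det(I+iM)$.

Write the skew matrix of (a) or (b) as $\varepsilon B$. Put $\delta=\varepsilon^2$ in (a) and $\delta=-\varepsilon^2$ in (b). In both cases the angle of $h$ is
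\[\Theta_\delta=\arg\det(I+iM+i\sqrt\delta B),\qquad M=D^2u.\]
By transposition this is even in $B$, hence analytic in $\delta$. It is odd in $M$. Expanding the logarithm of the determinant gives
\begin{equation}\label{expand}
\Theta_\delta=\Theta_0+\delta\Psi(U)+O(\delta^2),\qquad \Psi(U)=-\tfrac18\im\tr(BUBU+2B^2U).
\end{equation}

Let $\Sigma\subset S^{15}$ be the link of a special Lagrangian cone, and put $\cL=\Delta_\Sigma+16$. Linear functions are harmonic on the cone, so
\begin{equation}\label{quad}
\Delta_\Sigma z=-7z,\qquad \cL(z\otimes z)=2U,\qquad \cL(z\otimes\bar z)=2I.
\end{equation}
For a function $f$ on $S^7$, let $C_f$ be the gradient graph of $|x|^2f(x/|x|)$, and let $\Theta_0(f)$ be its angle. If $C_f$ is special Lagrangian with link $\Sigma$, the linearization of $\Theta_0$ at $f$ is $\cL$. Here a variation of $f$ is extended with degree two and restricted to $\Sigma$.

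\section{A special Lagrangian cone}\label{cone}
\subsection{The profile curve}
Let $E\cong\R^8$ be the space of traceless Hermitian $3\times3$ matrices, with $x\cdot x=\tr x^2$. The group $G=SU(3)$ acts by conjugation, and $\C^8=E\otimes\C$. Let $\fa\subset E$ be the diagonal matrices, with roots
\[\alpha_1=x_2-x_3,\qquad \alpha_2=x_1-x_3,\qquad \alpha_3=x_1-x_2.\]
Let $E_j\subset E$ be the real root planes and $\Pi_j$ the projections onto them. Choose an orthonormal basis of $\fa$ with $\alpha_2=\sqrt2e_1$ and $\alpha_{1,3}=(e_1\mp\sqrt3e_2)/\sqrt2$. Let $\perp$ be the rotation taking $e_1$ to $e_2$, extended complex linearly.

Let $z(s)$ be a unit speed curve in the unit sphere of $\fa\otimes\C$. Write
\begin{gather*}
\alpha_j(z)=\sqrt{a_j}\,e^{i\varphi_j},\quad v_j=e^{2i\varphi_j},\quad \Phi=\textstyle\sum\varphi_j,\quad m=a_1a_2a_3,\\
p=z\cdot z,\quad ik=z\cdot\bar z^\perp,\quad \nu=e^{-4i\Phi},\quad\tau=p+\nu\bar p .
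\end{gather*}
Then $\sum a_j=3$, $a_j\le2$, $\sum a_jv_j=3p$ and $k^2=1-|p|^2$. Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of the $v_j$.

The cone $\R_+G\,z(s)$ has tangent plane $\R z\oplus\R z'\oplus\bigoplus e^{i\varphi_j}E_j$. It is therefore special Lagrangian of phase zero when
\begin{equation}\label{curve}
z'=e^{-2i\Phi}\bar z^\perp .
\end{equation}
In that case $U=z\otimes z+z'\otimes z'+\sum v_j\Pi_j$, and $U|_\fa$ has trace $\tau$ and determinant $\nu$. Since $ik\bar z^\perp=\bar pz-\bar z$, equation \eqref{curve} gives
\begin{equation}\label{deriv}
\begin{gathered}
k\varphi_j'=\re\bigl(e^{2i\Phi}(v_j-p)\bigr),\qquad k(\log a_j)'=2\im\bigl(e^{2i\Phi}(v_j-p)\bigr),\\
p'=2ike^{-2i\Phi},\qquad k'=-2\im(e^{2i\Phi}p).
\end{gathered}
\end{equation}

We use the coordinates
\[\psi=3\varphi_2-\Phi,\qquad \gamma=3\Phi-\varphi_2,\qquad c=-\cos d,\quad\text{where } d=\varphi_3-\varphi_1,\]
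in the range $|\psi|<d<\pi$. Thus $\Phi=(\psi+3\gamma)/8$ and $\varphi_{1,3}=\mp d/2-(\psi-\gamma)/8$. Put
\[\rho=1-c^2,\quad A=c+\cos\psi,\quad b=\frac{\sin\psi\tan\gamma}{A},\quad K=\frac{cA}{\rho},\quad\lambda=\frac4{2+K},\]
and note that
\begin{equation}\label{pyth}
\sin^2\psi+A^2=(1+2K)\rho .
\end{equation}
The law of sines for the triangle $\alpha_2(z)=\alpha_1(z)+\alpha_3(z)$ gives
\begin{equation}\label{dict}
\begin{gathered}
a_2=\frac{3\lambda}4,\qquad a_{1,3}=\frac{3\lambda}8\Bigl(1+K\mp\frac{\sin\psi}{\sqrt\rho}\Bigr),\qquad k=\frac{\sqrt3\lambda A}{4\sqrt\rho},\\
e^{2i\Phi}(v_1,v_2,v_3)=e^{i\gamma}(e^{-id},e^{i\psi},e^{id}),\qquad e^{2i\Phi}p=e^{i\gamma}\bigl(-c+\tfrac\lambda4(A+2i\sin\psi)\bigr).
\end{gathered}
\end{equation}
Define a time $t$ by $d/dt=(k/2\cos\gamma)\,d/ds$. Then \eqref{deriv} becomes
\begin{equation}\label{ode}
\dot\psi=A(1-b),\qquad \dot\gamma=A\bigl(1-b-\lambda(1-2b)\bigr),\qquad \dot c=-\rho\tan\gamma .
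\end{equation}

\subsection{Shooting}
Start at $\psi=\gamma=0$ and $c=c_0\in(2/3,4/5)$, so that $2<K<4$. The solution immediately enters the region
\[\cO=\{\gamma>0,\ K+12b<4\}.\]

\begin{lemma}\label{bounds}
As long as the solution stays in $\cO$, $\psi$ increases, $c$ decreases, and
\[A>0,\quad 0<c<\tfrac45,\quad 0<b<\tfrac13,\quad 3\gamma<\psi,\quad \psi+3\gamma<\tfrac{4\pi}5 .\]
Moreover $c>1/2$ when $\psi\le\pi/3$.
\end{lemma}

\begin{proof}
Consider the initial interval on which $A$ and $c$ are positive. There $0<b<1/3$ and $\lambda(1-2b)>2/3$. Hence $d\gamma/d\psi<1/3$, and the monotonicity statements hold. Also $\psi<d<\arccos(-4/5)<4\pi/5$. The function $A$ cannot reach zero in finite time, because
\begin{equation}\label{Adot}
\dot A=-A\bigl((1-b)\sin\psi+\rho b/\sin\psi\bigr).
\end{equation}

Next, $-d(\artanh c)/d\psi=\tan\gamma/(A(1-b))$. While $\psi\le\pi/3$ and $c\ge1/2$, we have $K\ge2/3$, $b<5/18$, $A\ge\frac12+\cos\psi$ and $\tan\gamma\le\frac37\sin\psi$. So $\artanh c$ drops by at most
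\[\tfrac{18}{13}\cdot\tfrac37\log\tfrac32<\tfrac14<\artanh\tfrac23-\artanh\tfrac12.\]
Thus $c>1/2$ for $\psi\le\pi/3$. On $[\pi/3,\pi/2]$ the rate is less than $1/(2\sin\psi)$, so the further drop is less than $\frac14\log3<\artanh\frac12$. For $\psi\ge\pi/2$ we have $c\ge A$. Hence $c$ stays positive.

The last inequality is clear for $\psi\le2\pi/5$. For larger $\psi$, use $\psi+3\gamma<\psi+(\frac45+\cos\psi)/\sin\psi$. On $[2\pi/5,\arccos(-4/5)]$ the right side first decreases and then increases, and it is below $4\pi/5$ at both ends.
\end{proof}

\begin{lemma}\label{exit}
A solution which reaches $\partial\cO$ at a first positive time crosses it transversally. The sets $\mathcal U_-$ and $\mathcal U_+$ of those $c_0$ for which it exits through $\gamma=0$ and through $K+12b=4$ are open and disjoint. They contain all $c_0$ near $2/3$ and near $4/5$ respectively.
\end{lemma}

\begin{proof}
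Since $K$ decreases, the two faces are not reached together. At $\gamma=0$ we have $\dot\gamma=A(K-2)/(K+2)$. If this vanishes, then $\ddot\gamma<0$, which is impossible at a first zero.

On $K+12b=4$, differentiation along \eqref{ode} and the identity \eqref{pyth} give
\begin{align*}
\frac{(1-b)A\sin\psi}{b}\,\frac{d(K+12b)}{d\psi}
&=(8+2K)\sin^2\psi+(7+K+bK)A^2\\
&\qquad-(3K^2+10K-4)\rho\\
&\ge(11+5K-K^2)\rho>0 .
\end{align*}
Finally, $c_0=2/3$ gives $\gamma=-\psi^3/20+O(\psi^5)$. The value $c_0=4/5$ gives $\gamma=\psi/3+O(\psi^3)$ and $K+12b=4+5\psi^2/18+O(\psi^4)$. The last assertion follows by continuity.
\end{proof}

So the set $\mathcal N$ of those $c_0$ for which the solution never leaves $\cO$ is compact and nonempty.

\begin{proposition}\label{exist}
Each $c_0\in\mathcal N$ determines an odd, $G$-invariant, real analytic function $f_0$ on $S^7$ with $\Theta_0(f_0)=0$. On the principal orbits of the link $\Sigma$ of $C_{f_0}$ we have $k>0$ and
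\begin{equation}\label{signs}
\re\nu>0,\qquad \re(3\nu+5\sigma_2)>0,\qquad |6\nu-5\sigma_2|<9 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Adot}, $A\to0$ as $t\to\infty$. Hence $\gamma\to0$, $\psi-d\to0$ and $a_1\to0$. We have $|\varphi_j|\le\frac58\arccos(-\frac45)<\frac\pi2$, so $x=\re z$ stays in the Weyl chamber. By \eqref{dict},
\[2\det(x,x')=\cos2\Phi+\re(e^{2i\Phi}p)\ge\cos\tfrac\pi5-\tfrac45>0 .\]
Thus $x$ turns monotonically from the bisector of the chamber to the wall $\alpha_1=0$, which it reaches at a finite arclength $s_1$. The tangent planes are graphs of bounded slope.

The symmetry $(t,\psi,\gamma)\mapsto(-t,-\psi,-\gamma)$ extends the curve to $(-s_1,s_1)$. It corresponds to $z\mapsto-\bar z$, followed by a permutation of the diagonal entries. So the cone is the gradient graph of an odd invariant function $u=x\cdot\xi/2$. Its angle is constant and odd, hence zero.

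At the wall, $\varphi_2=\varphi_3$ and $\gamma=0$, so $\nu=v_1v_2$. Thus $U$ tends to $v_1$ on $\R\alpha_1\oplus E_1$ and to $v_2$ on the orthogonal complement. This limit is invariant under the stabilizer of the point. Hence $D^2u$ extends continuously to $E\setminus\{0\}$, and $u$ is analytic there by elliptic regularity.

The symmetry conjugates $\nu$ and $\sigma_2$, so it suffices to prove \eqref{signs} for $s\ge0$. Put $y=(\psi+\gamma)/2$. By Lemma \ref{bounds}, $2\gamma\le y$, $y+\gamma<2\pi/5$ and $\gamma<2\pi/15$. We have $\nu=e^{-i(y+\gamma)}$, which gives the first inequality, and $\sigma_2=e^{-i(y-\gamma)}-2ce^{iy}$. Therefore
\begin{align*}
\re(3\nu+5\sigma_2)&=(8\cos\gamma-10c)\cos y+2\sin y\sin\gamma\\
&>2\sin\gamma\cos y\,\bigl(\tan y-4\tan\tfrac\gamma2\bigr)\ge0,\\
|6\nu-5\sigma_2|^2&=1+120\sin^2\gamma+100c^2+20c(\cos\gamma\cos2y-11\sin\gamma\sin2y).
\end{align*}
The last expression is convex in $c$. It is less than $81$ at $c=0$. It is at most $81$ at $c=4/5$, because $\sin2y\ge\sin\gamma$.
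\end{proof}

By smoothness, $A$ and $k$ vanish simply at $s_1$, and $b$ has a limit there. Equations \eqref{ode} and \eqref{Adot} and l'H\^opital's rule give $b=1-3b$ at $s_1$. Thus
\begin{equation}\label{quarter}
b(s_1)=1/4 .
\end{equation}

\subsection{The invariant direction}
We do not need to decide whether the cone has an odd invariant Jacobi field of degree two. The following substitute is enough.

Let $w_*\ne0$ be an invariant solution of $\cL w_*=0$ on $0\le s\le s_1$ which is regular at $s_1$. It is unique up to a factor. Fix a smooth odd invariant function $\chi$, vanishing near $s=0$ and $s=\pm s_1$, with $\int_0^{s_1}\chi w_*m\,ds\ne0$. Let $\ell(w)$ be the normal derivative of the $G$-average of $w$ at the orbit $s=0$.

On odd invariant functions, Green's identity with $w_*$ shows that
\begin{equation}\label{invmap}
(w,\beta)\longmapsto(\cL w-\beta\chi,\ \ell(w)),\qquad\beta\in\R,
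\end{equation}
is injective. It has index zero between H\"older spaces, so it is an isomorphism. Hence for small $r$ there is a unique odd invariant solution $(f_r,\beta(r))$ near $(f_0,0)$ of
\[\Theta_0(f_r)=\beta(r)\chi,\qquad\ell(f_r-f_0)=r,\]
and it is analytic in $r$.

\begin{lemma}\label{change}
One can choose $c_0\in\mathcal N$ so that $\beta(r)$ takes both signs in every neighborhood of $r=0$.
\end{lemma}

\begin{proof}
The number $r$ is a local coordinate on the initial values of $c$. If $r$ is small and $\beta(r)=0$, this initial value lies in $\mathcal N$. Indeed, by \eqref{quarter}, the functions $\gamma/(\psi A)$ and $4-K-12b$ of $f_0$ are positive on the closed interval $[0,s_1]$, and this persists for $f_r$.

It follows that $\mathcal N$ has empty interior. Otherwise, at an endpoint of a maximal interval in $\mathcal N$, analyticity would give $\beta\equiv0$, and the interval could be enlarged. By connectedness we may therefore choose $c_0\in\overline{\mathcal U_-}\cap\overline{\mathcal U_+}\subset\mathcal N$.

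For $(r,\beta)$ near $(0,0)$, solve the initial value problem for $\Theta_0(f)=\beta\chi$ from $s=0$. The solution stays in $\cO$ up to a large time, after which it satisfies \eqref{ode}. If it never exits, it closes up at the wall as in Proposition \ref{exist}. It is then close to $f_0$ in $C^2$, hence in $C^{2,\alpha}$, so $\beta=\beta(r)$.

By transversality, the exit face is therefore constant on each side of the graph of $\beta(r)$. Both faces occur on the axis $\beta=0$ arbitrarily near the origin. So this axis meets both sides.
\end{proof}

We fix such a $c_0$.

\section{Jacobi fields}\label{jacobi}
By \eqref{quad}, traceless Hermitian forms restrict to elements of $\ker\cL$.

\begin{proposition}\label{rigid}
Every element of $\ker\cL$ is the sum of a $G$-invariant function and the restriction of a traceless Hermitian form on $\C^8$.
\end{proposition}

\subsection{Separation of variables}
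It suffices to study equivariant maps $F$ with $\cL F=0$ from $\Sigma$ to an irreducible representation $V_{l,l'}$, where $l\equiv l'\pmod3$. Along the curve $z(s)$, $F$ has weight zero and
\[-\Delta_\Sigma F=-m^{-1}(mF')'+\sum a_j^{-1}C_jF .\]
Here $C_j=2q(q+1)$ on vectors of spin $q$ for the root subgroup of $\alpha_j$. The spin is an integer with $q\le(l+l')/2$, and
\[\sum C_j=\tfrac23(l^2+ll'+l'^2)+2(l+l').\]
If this number exceeds $32$, then $F=0$, since $a_j\le2$.

For a unit vector $F$ we also have $\sum a_j^{-1}\langle C_jF,F\rangle\ge\frac13\bigl(\sum\langle C_jF,F\rangle^{1/2}\bigr)^2$. For $V_{4,1}$ and its dual, $\sum C_j=24$ and $C_j\le12$, so this bound is at least $16$ and the potential is strictly larger than $16$. For $V_{3,3}$, $\sum C_j=30$ and $C_j\le24$, so the bound is at least $18$. Thus $F=0$ in these cases too.

For $V_{3,0}$ and its dual the equation is scalar, and has at most a line of solutions regular at $s_1$. This line is supplied by $x\wedge\xi\ne0$, which lies in $V_{3,0}\oplus V_{0,3}$ because $[x,\xi]=0$. The remaining nontrivial representations are $V_{2,2}$ and $V_{1,1}$. So the next two lemmas complete the proof of Proposition \ref{rigid}.

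\subsection{The representation $V_{2,2}$}
Let $\pi$ be the projection of $\mathrm{Sym}^2E=\R\oplus E\oplus V_{2,2}$ onto the last summand.

\begin{lemma}
If $F$ has values in $V_{2,2}$, it is a constant multiple of $\pi(\re z\otimes\bar z)$.
\end{lemma}

\begin{proof}
Let $\mathsf j(x\otimes x)$ be the traceless part of $x^2$. Then $|\pi S|^2=|S|^2-\frac18(\tr S)^2-\frac65|\mathsf jS|^2$. Put $\langle S,T\rangle=\frac53\,\pi S\cdot\pi T$. For $S,T\in\mathrm{Sym}^2\fa$ we get
\[\langle S,T\rangle=S\cdot T+\tfrac18\tr S\tr T,\qquad \langle S,\Pi_j\rangle=\tfrac14\tr S-\tfrac23S(\alpha_j,\alpha_j).\]
Write $F=\pi S(s)$ with $S(s)\in\mathrm{Sym}^2\fa$. Up to a positive factor, the quadratic form of $-\cL$ is
\[\mathcal Q(S)=\int\bigl(|S'|^2+\tfrac18(\tr S')^2+P(S,S)\bigr)m\,ds\]
for a symmetric bilinear form $P=P(s)$.

Put $\mathcal R(S,Y)=S\cdot m^{-1}(mY')'-P(S,Y)$. Pair \eqref{quad} with $S$, and subtract the trace term using $\Delta_\Sigma p=2\tr U-16p$. This gives $\mathcal R(S,\re z\otimes\bar z)=0$ and
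\[\mathcal R(S,z\otimes z)=2\Bigl(S\cdot U|_\fa+p\tr S-\tfrac23\sum v_jS(\alpha_j,\alpha_j)\Bigr).\]
For $S=\re z\otimes\bar z$, $\bar z\otimes\bar z$ and $z\otimes z$, the right side equals $0$, $-2k^2$ and $-2k^2(\nu-\frac23\sigma_2)$. The last value uses the algebraic identities \eqref{alg} below.

Since $k\neq0$, we can write $S=\re(\bar\kappa\,z\otimes z)+\kappa_0\re z\otimes\bar z$, with $\kappa(s)$ complex and $\kappa_0(s)$ real. Let $S^\sharp$ be the same expression with $\kappa',\kappa_0'$ in place of $\kappa,\kappa_0$. The Wronskians $Y_1'\cdot Y_2-Y_1\cdot Y_2'$ of the three basis tensors vanish, since $z'\cdot\bar z=0$. For compactly supported $S$, integration by parts therefore gives
\[\mathcal Q(S)=\int\Bigl(|S^\sharp|^2+\tfrac18\bigl(\tr S^\sharp+\re\bar\kappa p'\bigr)^2+k^2\bigl(|\kappa|^2+\re\bar\kappa^2(\nu-\tfrac23\sigma_2)\bigr)\Bigr)m\,ds .\]
As $|S^\sharp|^2\ge\frac12(\tr S^\sharp)^2$, the first two terms add up to at least
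\[\tfrac1{10}(\re\bar\kappa p')^2=\tfrac15k^2(|\kappa|^2-\re\bar\kappa^2\nu).\]
Hence
\[\mathcal Q(S)\ge\frac2{15}\int k^2\bigl(9-|6\nu-5\sigma_2|\bigr)|\kappa|^2m\,ds .\]
The singular orbits have codimension three, so this extends by cutting off to every smooth $F$. If $\cL F=0$, then $\kappa=0$ by \eqref{signs}. The formula for $\mathcal Q$ then gives $\kappa_0'=0$.
\end{proof}

\subsection{The adjoint representation}
\begin{lemma}
If $F$ has values in $E$, it is a constant multiple of $F_0=\mathsf j(\re z\otimes\bar z)$.
\end{lemma}

\begin{proof}
Now $F(s)\in\fa$, and the potential is $V=\sum2a_j^{-1}\alpha_j\otimes\alpha_j$. We remove the eigenfunctions $x$ and $\xi$ by a Darboux transformation. Let $\Gamma(s)$ be the real matrix with $z'=\Gamma z$. It is symmetric, $\tr\Gamma=k'/k$, and $\Gamma'+\Gamma^2+(\log m)'\Gamma=V-7$. Hence $\hat F=F'-\Gamma F$ satisfies
\[-m^{-1}(m\hat F')'+\hat V\hat F=16\hat F,\qquad\hat V=V-2\Gamma'-(\log m)''.\]
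By the Cayley--Hamilton theorem, $\hat V=-V+2(\log mk)'\Gamma$ modulo scalar matrices. At a wall, the coefficients of $F$ in the basis $x,\xi$ are smooth and even, so $\hat F$ vanishes there.

We use components in the basis $e_\pm=(e_1\pm e_2)/\sqrt2$. By symmetry it suffices to prove the next two claims for $s>0$. Put $R=\sin^2\psi/\rho$. Then $R\ge3/4$ if $\psi\ge\pi/3$, and $R\ge1$ if $\psi\ge\pi/2$.

\begin{claim}
Up to a common sign, both components of $\hat F_0$ are positive, and they vanish simply at the walls.
\end{claim}

We have $\hat F_0\cdot z=\tr(z^2\bar z')=e^{2i\Phi}\tr(z^2z^\perp)$. The cubic $\tr(z^2z^\perp)$ is a nonzero real multiple of $\alpha_1\alpha_2\alpha_3$. So $\hat F_0\cdot z$ is a constant real multiple of $\sqrt m\,e^{i(\varphi_2+\gamma)}$. On the other hand,
\[(e_1+qe_2)\cdot z=(e_1\cdot z)\Bigl(1+q\,\frac{\sin\psi+iA}{\sqrt{3\rho}}\Bigr).\]
Thus $\hat F_0$ is parallel to $e_1+qe_2$, where $(1-b)q=\sqrt{3\rho}\,\tan\gamma/A=b\sqrt{3/R}$. For $\psi\ge\pi/3$ this is less than $2/3$. For $\psi\le\pi/3$ it is at most $\frac32\tan\frac\pi9<\frac23$. Hence $0\le q<1$, and $q(s_1)=1/\sqrt3$ by \eqref{quarter}. This proves the claim.

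\begin{claim}
The off-diagonal entry $\hat V_{+-}=\frac12(\hat V_{11}-\hat V_{22})$ is negative.
\end{claim}

Put
\[M_1=\frac{(6-K+b(K-2))R-b(3K+2)(K-1)}{2+K},\quad M_2=1-2b+\frac{(1+K)(2+K)b}{R}.\]
From \eqref{deriv}--\eqref{dict} and $2a_j\varphi_j'=k\,\Gamma(\alpha_j,\alpha_j^\perp)$ we obtain
\begin{gather*}
V_{11}-V_{22}=\frac{\rho\lambda}{k^2}(K^2-1-R),\\
(\log mk)'=-\frac{2\rho\cos\gamma}{k\sin\psi}M_1,\qquad \Gamma_{11}-\Gamma_{22}=\frac{\lambda\cos\gamma\sin\psi}{2k}M_2 .
\end{gather*}
So we must show that
\[\Xi:=K^2-1-R+2\cos^2\gamma\,M_1M_2>0 .\]
We use four facts. First, $\cos^2\gamma>5/6$, since $\gamma<2\pi/15$. Second, \eqref{pyth} and $c<4/5$ give
\[R\le1+2K-\tfrac9{16}K^2=\tfrac1{16}(4-K)(4+9K).\]
Third, it follows that $M_2\ge1-bK(1-K)/(1+2K)$. Fourth, $bK\le R/2$. Indeed, $bK/R=c\tan\gamma/\sin\psi\le4/(5\sqrt3)$ for $\psi\le\pi/2$, while always $bK<K(4-K)/12\le1/3$.

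Suppose $K\le1$. Then $M_1\ge14R/9$ and $M_2\ge11/12$, so $\Xi>K^2-1+4R/3$. This is positive for $\psi\ge\pi/3$. For $\psi\le\pi/3$ we have $c>1/2$, and so
\[K^2-1+R=\frac{K}{c\rho}\bigl(c+(2c^2-1)\cos\psi\bigr)\ge0 .\]

Suppose $1\le K\le2$. Then $M_2\ge1$ and $M_1\ge R-2b(K-1)>0$. Hence $\Xi>K^2-1-2b(K-1)\ge0$.

Suppose $K\ge2$. Then $K^2-1-R\ge\frac{25}{16}K^2-2K-2>0$ and $(2+K)M_1\ge\frac12(13-5K)R$. This settles $K\le13/5$. For larger $K$ we have $K^2-1-R>3$. Also $RM_2\le R+30b\le5(4-K)$, so
\[2M_1M_2\ge-\frac{25}{2+K}\bigl(K-\tfrac{13}5\bigr)(4-K)>-3 .\]
The claim follows.

The ratios $q_\pm=\hat F_\pm/\hat F_{0\pm}$ are smooth up to the walls. The equations for $\hat F$ and $\hat F_0$ give, after integration by parts,
\[\int\Bigl(\sum_\pm\hat F_{0\pm}^2(q_\pm')^2-\hat V_{+-}\hat F_{0+}\hat F_{0-}(q_+-q_-)^2\Bigr)m\,ds=0 .\]
By the two claims, $q_+=q_-$ is a constant $q$. Then $F-qF_0$ is a constant combination of $x$ and $\xi$. These have eigenvalue $7$, so $F=qF_0$.
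\end{proof}

\section{The torque}\label{torque}
Let $E_{ij}$ be the matrix units, $H_{ij}=E_{ii}-E_{jj}$ and $x_{ij}=\tr(E_{ij}x)$. Put
\[W=x_{12}x_{13}+\xi_{12}\xi_{13},\qquad \mathsf e=E_{12}\wedge E_{13}.\]
The function $W$ is a component of $\pi(\re z\otimes\bar z)$, so it is a nonzero element of $\ker\cL\otimes\C$. Let $\Lambda^2U$ be the bilinear form induced by $U$ on $\Lambda^2\C^8$. For $\omega\in\Lambda^2\C^8$ define
\[\mathcal T(\omega)=\int_\Sigma\Lambda^2U(\mathsf e,\omega)\,\overline W .\]

\begin{proposition}\label{integrals}
Let $N=E_{12}\wedge E_{21}+E_{23}\wedge E_{32}+E_{31}\wedge E_{13}$. Then $\mathcal T(N)$ is real, and
\begin{align*}
\mathcal T(H_{12}\wedge H_{13})&=\frac1{252}\int_\Sigma k^2\re(3\nu+5\sigma_2)>0,\\
\mathcal T(E_{23}\wedge E_{32})&=-\frac1{2520}\int_\Sigma k^2\re(39\nu+37\sigma_2)<0 .
\end{align*}
\end{proposition}

\begin{proof}
The signs follow from \eqref{signs}. We prove the formulas in two steps.

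\emph{Step 1: averaging over $G$.} We have $\Lambda^2\C^8=V_{0,3}\oplus V_{3,0}\oplus V_{1,1}$. The summand $V_{1,1}$ is embedded by $E_{ij}\mapsto\sum_lE_{il}\wedge E_{lj}$. A symmetric tensor $f\in V_{3,0}$ is sent to
\[f_{111}\,\mathsf e+f_{112}(E_{12}\wedge E_{23}-H_{12}\wedge E_{13})+f_{123}(H_{12}\wedge H_{13}-N)+\cdots,\]
where the other seven terms arise by permuting indices and multiplying by the sign of the permutation. The conjugation $E_{ij}\mapsto E_{ji}$ gives the embedding of $V_{0,3}$.

Write elements of $V_{1,1}$ and $V_{2,2}$ as $Y=\sum Y^l_mE_{ml}$ and $S=\sum S^{ij}_{lm}E_{li}\otimes E_{mj}$. Here $S$ is traceless and symmetric in each pair of indices. For each summand $V$ of $\Lambda^2\C^8$ there is, up to a factor, one invariant trilinear form on $V_{3,0}\times V\times V_{2,2}$. With all indices summed, these are
\[\mathcal C_1=f_{ijk}g^{lpk}S^{ij}_{lp},\quad \mathcal C_2=f_{ijk}f'_{lmn}\epsilon^{jmp}\epsilon^{knq}S^{il}_{pq},\quad \mathcal C_3=f_{ijk}Y^l_m\epsilon^{kmp}S^{ij}_{lp}.\]
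At the unit vector $S=E_{31}\otimes E_{31}$ they become bilinear forms of squared norms $7/9$, $10/9$ and $4/3$. Multiplying by $\dim V_{2,2}=27$ gives $\|\mathcal C_i\|^2=21,\ 30,\ 36$.

Let $X_i$ be the inner product of $\mathcal C_i$ with $\Lambda^2U\otimes\pi(\re z\otimes\bar z)$. The integral of this tensor over $\Sigma$ is invariant. So on the $i$-th space it equals $\|\mathcal C_i\|^{-2}(\int X_i)\,\mathcal C_i$. The function $\overline W$ corresponds to $S^{11}_{23}=S^{11}_{32}=\frac12$, and $H_{23}\in V_{1,1}$ is sent to $3E_{23}\wedge E_{32}-N$. Evaluating the $\mathcal C_i$ gives
\begin{equation}\label{schur}
\begin{gathered}
\mathcal T(H_{12}\wedge H_{13}+N)=\tfrac1{21}{\textstyle\int}X_1,\qquad \mathcal T(H_{12}\wedge H_{13}-N)=-\tfrac1{30}{\textstyle\int}X_2,\\
\mathcal T(3E_{23}\wedge E_{32}-N)=\tfrac1{36}{\textstyle\int}X_3 .
\end{gathered}
\end{equation}

\emph{Step 2: the invariant integrals.} Let $(i,j,l)$ denote a permutation of $(1,2,3)$. At $z(s)$, the nonzero components of $\pi(\re z\otimes\bar z)$ are
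\[S^{ii}_{ii}=\frac{9-4a_i}{20},\qquad S^{ij}_{ij}=S^{ij}_{ji}=\frac{3-8a_l}{40}.\]
We also have $U(E_{ij},E_{ji})=v_l$ and $U_j:=U(\alpha_j,\alpha_j)=a_jv_j+\nu(2\bar p-a_j\bar v_j)$. With $\sum'$ the sum over the six permutations, we find
\begin{align*}
X_1&={\sum}'\Bigl(\frac{v_jv_l(9-4a_i)}{40}+\frac{(U_lv_j+v_iv_l)(15-4a_i-16a_l)}{180}\Bigr)-\frac{3\nu+\sum v_j^2}{24},\\
X_2&={\sum}'\frac{\bigl(2v_iv_l-v_j(U_i+U_l-U_j)\bigr)(3-2a_j)}{36}-\frac{3\nu-\sum v_j^2}{12},\\
X_3&={\sum}'\frac{\bigl(v_j(U_j+U_l-U_i)-2v_iv_l\bigr)(3-2a_i+4a_l)}{60}+\frac{\sum v_j^2(1-a_j)}5 .
\end{align*}
Substituting $a_j=\alpha_j\bar\alpha_j$, $v_j=\alpha_j/\bar\alpha_j$ and $\alpha_2=\alpha_1+\alpha_3$ verifies the identities
\begin{equation}\label{alg}
\begin{aligned}
\textstyle\sum a_jv_j^2&=2\sigma_1p-\sigma_2,&\textstyle\frac12\sum'a_iv_jv_l&=2\sigma_2-\sigma_1p,\\
\textstyle\sum U_j&=3\tau,&\textstyle\sum a_jU_j&=\tfrac32\tau+3p,\\
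\textstyle\sum v_jU_j&=2\sigma_1\tau-\sigma_2-3\nu,&\textstyle\sum a_jv_jU_j&=\tfrac92p\tau-3\nu,\\
k^2\sigma_2&=\sigma_2-2\sigma_1p+3p^2,&k^2\nu&=\nu-p\tau+p^2 .
\end{aligned}
\end{equation}
By \eqref{quad} and \eqref{deriv}, $\Delta_\Sigma p=2(\tau+2\sigma_1-8p)$ and $v_j'p'=-2(v_j^2-\tau v_j+\nu)$. Hence the two functions
\begin{align*}
I_1&=\tfrac12\dv(p\nabla p)=-2\nu+3p\tau+2\sigma_1p-10p^2,\\
I_2&=\tfrac12\dv(\sigma_1\nabla p)=-3\nu+2\sigma_1\tau+\sigma_1^2+2\sigma_2-8\sigma_1p
\end{align*}
have integral zero. Inserting \eqref{alg} into the $X_i$ gives
\begin{align*}
X_1&=\tfrac1{45}k^2(13\sigma_2-9\nu)+\tfrac1{15}I_1-\tfrac1{24}I_2,\\
X_2&=-\tfrac19k^2(7\sigma_2+9\nu)-\tfrac13I_1+\tfrac1{12}I_2,\\
X_3&=-\tfrac1{30}k^2(41\sigma_2+27\nu)-\tfrac12I_1+\tfrac15I_2 .
\end{align*}
The integrals of $k^2\sigma_2$ and $k^2\nu$ are real, by the symmetry $s\mapsto-s$. Solving \eqref{schur} finishes the proof.
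\end{proof}

\section{Spiral solutions}\label{proof}
We define three endomorphisms of $E$.
\begin{itemize}
\item $J$ multiplies $x_{12}$ and $x_{13}$ by $i$, and vanishes on $\fa\oplus E_1$. It lies in the Lie algebra of $G$.
\item $B=B(a)$ rotates $\fa$ by a right angle, multiplies $x_{12}$ and $x_{31}$ by $i$, and multiplies $x_{23}$ by $ia$. Here $a\in\R$ is a parameter.
\item $S_0$ is the traceless symmetric map with $x\cdot S_0x=4\re(x_{12}x_{13})$.
\end{itemize}
The map $B$ commutes with $J$ and $S_0$. We tilt cones by $T_\eta=e^{i\eta S_0}\in SU(8)$.

The Hamiltonian $H=Jx\cdot\xi$ generates $e^{tJ}$ on $\C^8$. Let $\mathcal F_\mu$ be the time $\mu$ flow of the Hamiltonian $H\log|z|$. These two Hamiltonians commute, so
\begin{equation}\label{conj}
\mathcal F_\mu(e^tz)=e^te^{\mu tJ}\mathcal F_\mu(z).
\end{equation}
Thus $\mathcal F_\mu$ turns Lagrangian cones into Lagrangian spirals.

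\begin{proof}[Proof of Theorem \ref{main}]
For $f$ near $f_0$ and small $\delta,\mu,\eta$, let $\mathcal E(f;\delta,\mu,\eta,a)$ be the angle $\Theta_\delta$ of
\[L=\mathcal F_\mu T_\eta(C_f\setminus\{0\}),\]
pulled back to $C_f$. Since $B$ commutes with $J$, \eqref{conj} shows that it is homogeneous of degree zero. So $\mathcal E$ is a second order operator on $S^7$ which depends smoothly on all its arguments. We want to solve $\mathcal E=0$.

Let $\mathsf R_t$ be conjugation by $\mathrm{diag}(1,e^{it},e^{-it})$, let $\mathsf P$ be conjugation by the transposition $(23)$, and let $\mathsf Q=e^{\pi J/2}$. Let $\mathcal X$ be the class of functions with
\[f\circ\mathsf R_t=f,\qquad f\circ\mathsf P=f,\qquad f(-\mathsf Qx)=-f(x).\]
It contains $f_0$, $\chi$, $\re W$ and $\im W$. The corresponding maps of $\C^8$ are $\mathsf R_t$, $\mathsf P$ and $z\mapsto-\mathsf Q\bar z$. They commute with $\mathcal F_\mu$, and with $T_\eta$ because $\mathsf QS_0\mathsf Q^{-1}=-S_0$. The map $\mathsf P$ sends $B$ to $-B$, while $\mathsf R_t$ and $\mathsf Q$ preserve $B$. By the parities of $\Theta_\delta$ noted in Section \ref{lag}, $\mathcal E$ preserves $\mathcal X$.

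\begin{claim}
The elements of $\ker\cL\cap\mathcal X$ with zero $G$-average are spanned by $\re W$ and $\im W$.
\end{claim}

By Proposition \ref{rigid}, such a function is $x\cdot Mx+\xi\cdot M\xi+M'x\cdot\xi$, with $M$ symmetric and $M'$ skew. After averaging, $M$ and $M'$ commute with $\mathsf R_t$ and $\mathsf P$, $M$ anticommutes with $\mathsf Q$, and $M'$ commutes with $\mathsf Q$.

The $\mathsf R_t$-invariant bilinear forms on $E$ are spanned by two kinds. Those invariant under the diagonal torus are fixed by $\mathsf Q$. Those pairing $x_{12}$ with $x_{13}$, and their conjugates, change sign under $\mathsf Q$. So $M$ contributes only $\re W$ and $\im W$. The map $M'$ is torus invariant and commutes with $\mathsf P$, so it is a multiple of $J$. Since $H=0$ on $\Sigma$, the claim follows.

Consider the system
\begin{equation}\label{LS}
\mathcal E(f;\delta,\mu,\eta,a)=\beta\chi+\re(\zeta W),\qquad \ell(f-f_0)=r,\qquad\int_\Sigma(f-f_0)\overline W=0
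\end{equation}
for $(f,\beta,\zeta)\in(\mathcal X\cap C^{2,\alpha})\times\R\times\C$. When $\delta=\mu=0$ we have $\mathcal E=\Theta_0(f)$. The linearization at $(f_0,0,0)$ has index zero, and it is injective. To see this, pair with $\overline W$ to get $\zeta=0$, then average over $G$ and use \eqref{invmap}, and then use the claim.

Put $\mu=\delta\mu'$. By the implicit function theorem, \eqref{LS} has a unique solution near $(f_0,0,0)$ for small $r,\delta,\eta$ and for $(a,\mu')$ in any fixed bounded set. The solution is smooth in these parameters.

For $\delta=0$ the solution is $(f_r,\beta(r),0)$. For $\eta=0$ the problem is invariant under $e^{tJ}$, which multiplies $W$ by $e^{2it}$, so uniqueness gives $\zeta=0$. Therefore
\[\zeta=\delta\eta\,\mathcal Z(r,\delta,\eta,a,\mu')\]
with $\mathcal Z$ smooth.

\begin{claim}
$\mathcal Z(0,0,0,a,\mu')=c_1+c_2a+i(c_3+c_4\mu')$, where the $c_j$ are real and $c_2,c_3,c_4\ne0$.
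\end{claim}

A Hamiltonian flow changes the angle of a special Lagrangian, to first order, by minus the Laplacian of the Hamiltonian. On $T_\eta C_{f_0}$ the function $H$ is harmonic of degree two, so $\Delta(H\log|z|)=10H/|z|^2$. Differentiate \eqref{LS} in $\delta$ at $r=\delta=0$ and pair with $\overline W$. By \eqref{expand},
\[\tfrac12\|W\|_{L^2}^2\,\eta\mathcal Z=\int_\Sigma\bigl(\Psi(T_\eta UT_\eta)-10\mu'H(T_\eta z)\bigr)\overline W .\]
By \eqref{quad}, the part of $\Psi$ which is linear in $U$ lies in the image of $\cL$, so it contributes nothing. Moreover
\[T_\eta BT_\eta=B+2i\eta S_0B+O(\eta^2),\qquad H(T_\eta z)=-4\eta\im W+O(\eta^2).\]
Hence at $\eta=0$,
\[\tfrac12\|W\|_{L^2}^2\,\mathcal Z=-\tfrac12\int_\Sigma\re\tr(S_0BUBU)\,\overline W-20i\mu'\|W\|_{L^2}^2 .\]
The map $z\mapsto-\bar z$ preserves $\Sigma$ and $W$ and conjugates $U$. So the symbol $\re$ may be dropped.

As an element of $\Lambda^2E$, $S_0B$ is a nonzero real multiple of $i(\mathsf e-\bar{\mathsf e})$. The term with $\bar{\mathsf e}$ integrates to zero, by invariance under $e^{tJ}$. So the integral is a nonzero real multiple of $i\mathcal T(B)$. Finally,
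\[B=\pm\tfrac1{\sqrt3}H_{12}\wedge H_{13}\pm i\bigl(N+(a-1)E_{23}\wedge E_{32}\bigr),\]
and the claim follows from Proposition \ref{integrals}.

By this claim, the equation $\mathcal Z=0$ determines $a$ and $\mu'$ as smooth functions of small $(r,\delta,\eta)$, and $\mu'\ne0$. It remains to make $\beta$ vanish. Fix a small $\eta\ne0$. By Lemma \ref{change}, choose small $r_\pm$ with $\pm\beta(r_\pm)>0$. These signs persist for small $\delta\ne0$ of either sign. The intermediate value theorem then gives an $r$ between $r_-$ and $r_+$ with $\beta=0$. Thus $\mathcal E=0$, with $\mu\ne0$.

By \eqref{conj}, $L$ is invariant under $e^te^{\mu tJ}$. On a fixed annulus it is $C^1$-close to $C_{f_0}$. So its projection to $E\setminus\{0\}$ is a proper local diffeomorphism, and hence a diffeomorphism. Therefore $L$ is the gradient graph of a function $u$ whose Hessian is bounded independently of $\delta$. Normalized by $u(0)=0$, it satisfies $u(e^te^{\mu tJ}x)=e^{2t}u(x)$. It solves $\Theta_\delta=0$ off the origin, and is analytic there by elliptic regularity. This gives (i) and (ii) for the matrices $\sqrt{|\delta|}B$ and $\mu J$, in setting (a) if $\delta>0$ and in setting (b) if $\delta<0$.

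Suppose that $u$ were homogeneous. Since $\mu\ne0$, $L$ would be invariant under $e^{tJ}$, and so would the Lagrangian cone $T_\eta C_f$. Then $H$ would vanish on this cone. But at $r=\delta=0$,
\[\int_\Sigma H(T_\eta z)\overline W=2i\eta\|W\|_{L^2}^2+O(\eta^2)\ne0 .\]
So $H$ does not vanish identically on $T_\eta C_f$ if $r_\pm$ and $\delta$ were chosen small enough. This proves (iii). The statement on blow-ups follows, because $\lambda^{-2}u(\lambda x)=u(e^{-\mu(\log\lambda)J}x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nomono}]
Suppose that $(e,Q)$ satisfies Definition \ref{defmono}. Regard the function $u$ of Theorem \ref{main} as a stationary flow. It is smooth off $Z$, and $|D^3u|\le C/\mathrm{dist}(x,Z)$ by (ii). By (M2), the integral $\mathcal D(t)=\int_{\R^n}e[u]\,dx$ is finite.

Multiply (M3) by a cut-off function which vanishes within distance $\varrho$ of $Z$ and outside the ball of radius $1/\varrho$, and integrate. Since $Z$ has codimension eight, the flux term is $O(\varrho^{8-6-1})$. Letting $\varrho\to0$ gives
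\[\mathcal D(t_2)-\mathcal D(t_1)=\int_{t_1}^{t_2}\!\!\int_{\R^n\setminus Z}(\partial_te+\dv Q)\,dx\,dt\le0\qquad(t_1<t_2<0).\]
By (ii) there is $\lambda>1$ with $u_\lambda=u$, so (M1) gives $\mathcal D(\lambda^2t)=\mathcal D(t)$. Hence equality holds in (M3) everywhere off $Z$. For a stationary flow this says $D^2u\,x=Du$. So $u$ is homogeneous of degree two, contrary to (iii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BOS} A. Bhattacharya, G. Orriols and A. Skorobogatova, \emph{Sharp partial regularity of Hamiltonian stationary and special Lagrangian graphs}, arXiv:2608.27324.
\bibitem{CJ} Y. H. Chan and A. Jacob, \emph{Singularity formation along the line bundle mean curvature flow}, arXiv:2310.17709.
\bibitem{CJY} T. Collins, A. Jacob and S.-T. Yau, \emph{$(1,1)$ forms with specified Lagrangian phase: a priori estimates and algebraic obstructions}, Camb. J. Math. 8 (2020).
\bibitem{HY} X. Han and H. Yamamoto, \emph{An $\varepsilon$-regularity theorem for line bundle mean curvature flow}, arXiv:1904.02391.
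\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982).
\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).
\bibitem{JY} A. Jacob and S.-T. Yau, \emph{A special Lagrangian type equation for holomorphic line bundles}, Math. Ann. 369 (2017).
\bibitem{Jo} D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical singularities. V. Survey and applications}, J. Differential Geom. 63 (2003).
\bibitem{Ka} K. Kawai, \emph{A monotonicity formula for minimal connections}, arXiv:2309.11796.
\bibitem{LYZ} N. C. Leung, S.-T. Yau and E. Zaslow, \emph{From special Lagrangian to Hermitian--Yang--Mills via Fourier--Mukai transform}, Adv. Theor. Math. Phys. 4 (2000).
\bibitem{MY} C. Mooney and Y. Yang, \emph{The anisotropic Bernstein problem}, arXiv:2209.15551.
\bibitem{NTV} N. Nadirashvili, V. Tkachev and S. Vl\u adu\c t, \emph{A non-classical solution to a Hessian equation from Cartan isoparametric cubic}, Adv. Math. 231 (2012).
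\bibitem{Pr} P. Price, \emph{A monotonicity formula for Yang--Mills fields}, Manuscripta Math. 43 (1983).
\bibitem{Ti} G. Tian, \emph{Gauge theory and calibrated geometry, I}, Ann. of Math. 151 (2000).
\bibitem{W1} B. White, \emph{Nonunique tangent maps at isolated singularities of harmonic maps}, Bull. Amer. Math. Soc. 26 (1992).
\bibitem{W2} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005).
\end{thebibliography}

\end{document}
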